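\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cone}{\mathrm{C}}
\DeclareMathOperator{\HAQ}{HAQ}

\title[Nuclear commutative $S$-algebras are minimal atomic]
{A direct proof that nuclear commutative $S$-algebras are minimal atomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Gilmour and Reinhard used topological Andr\'e-Quillen homology to
show that nuclear $p$-local commutative $S$-algebras are minimal atomic.
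We deduce this from one lifting argument and Nakayama's lemma, with no
homology theory and no cellular approximation. We also give short proofs
of their criterion for nuclearity in terms of the Andr\'e-Quillen Hurewicz
homomorphism, and of the resulting characterisation of minimal atomic
algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
Baker, Gilmour and Reinhard~\cite[theorem~3.4]{BGR}: if a simply connected
$p$-local CW commutative $S$-algebra is nuclear, then it is minimal atomic
and all of its cores are equivalences. Atomicity had been conjectured by
Hu, Kriz and May~\cite[conjecture~2.9]{HKM}. We also reprove the companion
result~\cite[theorem~3.3]{BGR}, that nuclearity amounts to minimality
together with the vanishing of a Hurewicz homomorphism. These are
Theorems~\ref{thm:main} and~\ref{thm:criterion} below. Parts
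of~\cite{BGR} originate in Gilmour's thesis~\cite{Gilmour}, and there is a
later summary in~\cite[section~2]{BakerChar}. As in that summary, we allow
$\pi_0$ to be any cyclic $\Z_{(p)}$-module.

The proof in~\cite{BGR} is by transcription of the argument of Baker and
May~\cite{BM} for spaces and spectra. That argument has three stages:
nuclear complexes are atomic, cores exist (both from~\cite{HKM}), and a
core of a nuclear complex is an equivalence. In the first and third, a map
is made cellular and shown by homology to be an equivalence on each
skeleton. For algebras, the role of homology is taken by Andr\'e-Quillen
homology, with its Hurewicz and Whitehead theorems.

We argue instead with the lowest homotopy group of the cofibre of a map
$A\lra R$. A skeleton of~$R$ lifts to~$A$, and nuclearity then forces this
group to be $p$-divisible, hence zero. Self-maps and monomorphisms are
treated at the same time, and $A$ needs neither a cell structure nor a
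core. The proof is complete at the end of Section~\ref{sec:main}. Beyond
the foundations, it quotes only the standard filtration of a cell
attachment. Sections~\ref{sec:TAQ} and~\ref{sec:cores} treat the companion
results, using only the universal property of Andr\'e-Quillen homology.

Several ingredients are borrowed. Finite generation and reduction mod~$p$
are already the algebraic tools of~\cite{HKM,BM}. The link between
nuclearity and the Hurewicz homomorphisms of skeleta goes back to
Priddy~\cite{Priddy}, and our diagram~\eqref{eq:ladder} is a version of
diagrams in~\cite{BM,BGR}. The construction of cores in
Section~\ref{sec:cores} is that of~\cite{HKM}, and the construction of
minimal models there is of a standard kind; compare~\cite{BM,GKRW}.

We fix a prime~$p$, write $S$ for the $p$-local sphere, and use the
framework of~\cite{EKMM}. \emph{Algebra} means commutative $S$-algebra,
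spheres are cofibrant $S$-modules, and functors are derived where
necessary. A map is an \emph{$n$-equivalence} if its cofibre in
$S$-modules is $n$-connected. An object has \emph{finite type} if each of
its homotopy groups is finitely generated over $\Z_{(p)}$.

\section{Recollections on CW commutative $S$-algebras}\label{sec:CW}

Let $\PP$ be the free algebra functor and $\Cone K$ the cone on an
$S$-module~$K$. A \emph{CW algebra} $R$ is the colimit of skeleta
\[
R_{[0]}=S,\qquad R_{[n+1]}=R_{[n]}\wedge_{\PP K_n}\PP\Cone K_n,
\]
where $K_n$ is a wedge of $n$-spheres and the pushout is formed using an
attaching map $k_n\colon K_n\lra R_{[n]}$. In~\cite{BGR} it is assumed that
$K_0=*$; we will not need this.

For $n\geq1$, let $X_n$ be the mapping cone of $k_{n-1}$ in $S$-modules.
It comes with a cofibre sequence
\begin{equation}\label{eq:cofibre}
K_{n-1}\xrightarrow{k_{n-1}}R_{[n-1]}\lra X_n
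\xrightarrow{\;\partial\;}\Sigma K_{n-1}
\end{equation}
and with canonical maps under $R_{[n-1]}$,
\[
j\colon X_n\xrightarrow{\;\rho\;}R_{[n]}\lra R.
\]

Put $B=R_{[n-1]}$ and $K=K_{n-1}$. Counting factors from $\Cone K$ gives
the usual filtration $B=F_0\lra F_1\lra\cdots$ with homotopy colimit
$R_{[n]}$, in which
\begin{equation}\label{eq:filtration}
F_1=B\cup_{B\wedge K}(B\wedge\Cone K),\qquad
F_r/F_{r-1}\simeq B\wedge D_r(\Sigma K).
\end{equation}
Here $D_rY=(Y^{\wedge r})_{h\Sigma_r}$. See~\cite[appendix~B]{White} for
the filtration, and~\cite[theorem~III.5.1]{EKMM} for the identification of
symmetric powers with extended powers. Note that $D_r(\Sigma K)$ is
$(rn-1)$-connected, and has finite type if $K$ is a finite wedge.

\begin{lemma}\label{lem:cells}
Let $R$ be a CW algebra.
\begin{enumerate}
\item[(a)] For $n\geq0$, the map $R_{[n]}\lra R$ is an $n$-equivalence.
For $n\geq1$, so are $\rho\colon X_n\lra R_{[n]}$ and $j\colon X_n\lra R$.
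\item[(b)] If $K_0,\ldots,K_{n-1}$ are finite wedges, then $R_{[n]}$ has
finite type. If all the $K_n$ are finite wedges, then $R$ has finite type.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:filtration} and induction, the skeleta are connective and
$R_{[n-1]}\lra R_{[n]}$ is an $(n-1)$-equivalence. This gives the first
assertion, and shows that $S\lra B$ is a $0$-equivalence. Now $\rho$
factors as $X_n\lra F_1\lra R_{[n]}$. The first map is the identity on~$B$
and induces the $n$-equivalence $\Sigma K\lra B\wedge\Sigma K$ on
quotients by~$B$. The second is a $(2n-1)$-equivalence
by~\eqref{eq:filtration}. As $2n-1\geq n$, this proves~(a).

Part (b) follows by induction from~\eqref{eq:filtration}, since $S$ has
finite type and only finitely many filtration quotients, and finitely many
skeleta, contribute to a given homotopy group.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R$ be a CW algebra and $f\colon A\lra R$ a map of algebras, with
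cofibre $q\colon R\lra Z$ in $S$-modules. If $f$ is an $m$-equivalence,
where $m\geq0$, then the restriction of $q$ to $R_{[m]}$ is zero in the
homotopy category of $S$-modules.
\end{lemma}
\begin{proof}
We may assume that $f$ is a fibration, and it suffices to lift
$R_{[m]}\lra R$ to~$A$. The unit of~$A$ is a lift on $R_{[0]}$. By the
universal property of $R_{[i+1]}$, extending an algebra lift $g$ from
$R_{[i]}$ to $R_{[i+1]}$ amounts to extending $gk_i$ to an $S$-module lift
of $\Cone K_i\lra R$. The obstruction for each cell lies in $\pi_{i+1}Z$,
which vanishes for $i<m$.
\end{proof}

\section{Nuclear and minimal atomic algebras}\label{sec:main}

The following notions come from~\cite{HKM,BM}.

\begin{definition}
A CW algebra $R$ is \emph{nuclear} if, for every $n\geq0$,
\[
\ker\bigl(k_{n*}\colon\pi_nK_n\lra\pi_nR_{[n]}\bigr)\subseteq p\,\pi_nK_n.
\]
A map of algebras is a \emph{monomorphism} if it is injective on all
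homotopy groups, and a \emph{core} of $R$ is a monomorphism to $R$ from a
nuclear algebra. We call $R$ \emph{atomic} if every algebra map $R\lra R$
is an equivalence, and \emph{minimal atomic} if in addition every
monomorphism to $R$ from an atomic algebra is an equivalence.
\end{definition}

For any CW algebra $R$ and $n\geq1$, consider the classes whose degree on
every $n$-cell is divisible by~$p$:
\[
L_n=\{x\in\pi_nX_n:\partial_*x\in p\,\pi_n\Sigma K_{n-1}\}.
\]
The long exact sequence of~\eqref{eq:cofibre} shows that
\begin{equation}\label{eq:nuclear}
\text{$R$ is nuclear}\quad\Longleftrightarrow\quad
\text{$L_n=\pi_nX_n$ for all $n\geq1$}.
\end{equation}
Our argument needs only a weaker condition.

\begin{proposition}\label{prop:key}
Let $R$ be a CW algebra of finite type with $j_*L_n=\pi_nR$ for all
$n\geq1$, and let $f\colon A\lra R$ be a map of algebras. If $f$ is a
monomorphism, or if $A=R$, then $f$ is an equivalence.
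\end{proposition}
\begin{proof}
In both cases $\pi_nf$ is bijective as soon as it is surjective; for
$A=R$, this is because a surjective endomorphism of a finitely generated
$\Z_{(p)}$-module is injective. For $n\leq0$ it is surjective, since the
unit $S\lra R$ is a $0$-equivalence and factors through~$f$.

Let $n\geq1$ and suppose that $\pi_if$ is bijective for $i<n$. Then the
cofibre $q\colon R\lra Z$ of~$f$ is $(n-1)$-connected, and $q_*$ identifies
$\pi_nZ$ with the cokernel of $\pi_nf$. By Lemma~\ref{lem:lift}, $q$ is
zero on $R_{[n-1]}$. So~\eqref{eq:cofibre} gives $qj=d\partial$ in the
homotopy category, for some $d\colon\Sigma K_{n-1}\lra Z$. Therefore
\[
\pi_nZ=q_*j_*L_n=d_*\partial_*L_n\subseteq p\,\pi_nZ.
\]
Being a quotient of $\pi_nR$, the module $\pi_nZ$ is finitely generated,
so it vanishes by Nakayama's lemma. Thus $\pi_nf$ is surjective, and the
induction continues.
\end{proof}

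\begin{theorem}\label{thm:main}
Let $R$ be a nuclear algebra. Then every self-map of $R$ is an
equivalence, and so is every monomorphism to $R$ from any algebra. In
particular, $R$ is minimal atomic and each core of $R$ is an equivalence.
\end{theorem}
\begin{proof}
Finite type is automatic. Indeed, nuclearity gives
$\pi_nK_n\otimes\F_p\cong(\operatorname{im}k_{n*})\otimes\F_p$, so $K_n$ is
a finite wedge if $R_{[n]}$ has finite type, and Lemma~\ref{lem:cells}(b)
applies inductively. By~\eqref{eq:nuclear} and Lemma~\ref{lem:cells}(a) we
have $j_*L_n=\pi_nR$ for $n\geq1$. Now use Proposition~\ref{prop:key}.
\end{proof}

\section{The Andr\'e-Quillen Hurewicz homomorphism for CW algebras}
\label{sec:TAQ}

Let $H=H\F_p$. From Basterra's work~\cite[sections~2 and~3]{Basterra} we
take only the defining property of the theory. The square-zero extension
functor $M\longmapsto H\vee M$, from $H$-modules to algebras over~$H$, has
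a derived left adjoint
\[
T(A)=H\wedge_A\Omega_S(A).
\]
This adjunction is composed of Quillen adjunctions and a Quillen
equivalence, so $T$ preserves homotopy colimits. Its unit projects to a
natural map of $S$-modules $\delta\colon A\lra T(A)$. By definition,
$\HAQ_n(A,S;\F_p)=\pi_nT(A)$. We abbreviate this group to $h_n(A)$. The
Hurewicz homomorphism is $\theta=\delta_*\colon\pi_nA\lra h_n(A)$.

For a free algebra $\PP K$ over $H$, homotopy classes of maps
$\PP K\lra H\vee M$ over $H$ correspond to homotopy classes of $S$-module
maps $K\lra M$. Hence $T(\PP K)\simeq H\wedge K$, in such a way that
$\delta$ restricts on $K$ to the unit $K\lra H\wedge K$. In particular,
$T(S)$ and $T(\PP\Cone K)$ are contractible.

Now let $R$ be a CW algebra with $\pi_0R\neq0$. Reduction mod~$p$ on
$\pi_0R$ gives an algebra map $R\lra H$, unique up to homotopy, and so all
the pushout squares defining $R$ lie over~$H$.
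Following~\cite[definition~3.1]{BGR}, we call $R$ \emph{minimal} if
$\iota_n\colon h_n(R_{[n]})\lra h_n(R)$ is an isomorphism for every~$n$.

\begin{proposition}\label{prop:dictionary}
Write $N_n=\ker(j_*\colon\pi_nX_n\lra\pi_nR)$ for $n\geq1$.
\begin{enumerate}
\item[(a)] $R$ is minimal if and only if $N_n\subseteq L_n$ for all
$n\geq1$.
\item[(b)] For $n\geq1$, the kernel of $\theta\colon\pi_nR\lra h_n(R)$ is
$j_*L_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Map the pushout square defining $X_n$ to the one defining $R_{[n]}$, and
follow this by~$\delta$. Since $T$ preserves homotopy pushouts, we get a
map of cofibre sequences whose outer vertical arrows are units:
\begin{equation}\label{eq:ladder}
\begin{CD}
K_{n-1} @>>> R_{[n-1]} @>>> X_n @>{\partial}>> \Sigma K_{n-1}\\
@VVV @VV{\delta}V @VV{\delta\rho}V @VVV\\
H\wedge K_{n-1} @>>> T(R_{[n-1]}) @>>> T(R_{[n]})
  @>>> H\wedge\Sigma K_{n-1}.
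\end{CD}
\end{equation}
The homotopy of $H\wedge\Sigma K_{n-1}$ is
$\pi_n\Sigma K_{n-1}\otimes\F_p$, concentrated in degree~$n$. By induction,
$h_i(R_{[n]})=0$ for $i>n$. Hence $h_n(R_{[n]})$ embeds in
$\pi_n\Sigma K_{n-1}\otimes\F_p$, and the right hand square shows that
\[
\varphi=(\delta\rho)_*\colon\pi_nX_n\lra h_n(R_{[n]})
\quad\text{has kernel $L_n$.}
\]
The diagrams~\eqref{eq:ladder} for the later skeleta give
$h_n(R_{[n+1]})\cong h_n(R)$ and an exact sequence
\[
\pi_nK_n\xrightarrow{(\delta k_n)_*}h_n(R_{[n]})
\xrightarrow{\;\iota_n\;}h_n(R)\lra0.
\]
This also holds for $n=0$, where it shows that $\iota_0$ is an isomorphism
of zero groups.

For $n\geq1$, naturality gives $\iota_n\varphi=\theta j_*$, so
$\varphi(N_n)\subseteq\ker\iota_n$. Conversely, by
Lemma~\ref{lem:cells}(a) each class $k_{n*}y$ has the form $\rho_*x$, and
$x\in N_n$ because $k_n$ is null in~$R$. So the exact sequence gives
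$\ker\iota_n=\varphi(N_n)$. Thus the surjection $\iota_n$ is injective
precisely when $N_n\subseteq L_n$, which is~(a). Likewise
$\theta j_*x=0$ precisely when $x\in L_n+N_n$, and as $j_*$ is onto this
is~(b).
\end{proof}

\begin{theorem}\label{thm:criterion}
For a CW algebra $R$ with $\pi_0R\neq0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is nuclear;
\item[(ii)] $R$ is minimal, and $\theta\colon\pi_nR\lra\HAQ_n(R,S;\F_p)$
vanishes for every $n\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dictionary}, (ii) says that for each $n\geq1$ the
subgroup $L_n$ contains $N_n$ and maps onto $\pi_nR=\pi_nX_n/N_n$. This
means that $L_n=\pi_nX_n$, which is~(i) by~\eqref{eq:nuclear}.
\end{proof}

\section{Cores and minimal models}\label{sec:cores}

The examples of Thom spectra in~\cite{BGR} rely on the following
homotopy invariant form of these results. The route to it in~\cite{BM,BGR}
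passes through minimal models, which Proposition~\ref{prop:key} lets us
avoid. Recall that a minimal generating set of a finitely generated
$\Z_{(p)}$-module defines a surjection from a free module $P$ whose kernel
lies in~$pP$.

\begin{theorem}\label{thm:invariant}
For a CW algebra $R$ of finite type with $\pi_0R\neq0$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $R$ is equivalent to a nuclear algebra;
\item[(ii)] $\theta\colon\pi_nR\lra\HAQ_n(R,S;\F_p)$ vanishes for every
$n\geq1$;
\item[(iii)] $R$ is minimal atomic.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:criterion} shows that (i) implies (ii), and
Propositions~\ref{prop:dictionary}(b) and~\ref{prop:key} show that (ii)
implies~(iii).

Assume (iii). Nuclear algebras are atomic by Theorem~\ref{thm:main}, so
any core $Q\lra R$ is an equivalence, and it suffices to construct one.
Start with $Q_{[0]}=S$. Given $Q_{[n]}\lra R$ with $Q_{[n]}$ of finite
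type, attach cells along a minimal generating set of the kernel of
$\pi_nQ_{[n]}\lra\pi_nR$, and extend the map over $Q_{[n+1]}$ by choosing
null-homotopies. The new skeleton has finite type by
Lemma~\ref{lem:cells}(b), and the colimit $Q$ is nuclear by minimality of
the generating sets. The surjection $\pi_nQ_{[n]}\lra\pi_nQ$ annihilates
the above kernel, so $\pi_nQ\lra\pi_nR$ is injective.
\end{proof}

Although we have not needed it, the existence of minimal
models~\cite[theorem~3.2]{BGR} also follows quickly.

\begin{proposition}\label{prop:models}
Every CW algebra $R$ of finite type with $\pi_0R\neq0$ admits an
equivalence $M\lra R$ from a minimal CW algebra with finitely many cells in
each degree. If $R$ has no $1$-cells, then $M$ can be chosen to have none.
\end{proposition}
\begin{proof}
Here $K_{n-1}$, $X_n$, $L_n$ and $N_n$ refer to~$M$. Start with
$M_{[0]}=S$, and suppose given an $(n-1)$-equivalence
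$g\colon M_{[n-1]}\lra R$ with $M_{[n-1]}$ of finite type. Its homotopy
fibre $F$ is $(n-2)$-connected and of finite type. Choose
$e\colon K_{n-1}\lra F$ representing a minimal generating set of
$\pi_{n-1}F$; this set is empty if $n=1$ and $R$ has no $1$-cells. The map
$e$ consists of an attaching map $k_{n-1}$ and a null-homotopy of
$gk_{n-1}$, so it defines $M_{[n]}\lra R$.

On cofibres of the maps from $M_{[n-1]}$, the composite $X_n\lra R$
induces $\Sigma e\colon\Sigma K_{n-1}\lra\Sigma F$, up to sign. This is an
$n$-equivalence. Hence so is $X_n\lra R$, and by Lemma~\ref{lem:cells}(a)
so is $M_{[n]}\lra R$. In the colimit we obtain an equivalence $M\lra R$.
If $x\in N_n$, then $(\Sigma e)_*\partial_*x=0$, so $x\in L_n$ by
minimality of the generating set. By Proposition~\ref{prop:dictionary}(a),
$M$ is minimal.
\end{proof}

\section*{Concluding remarks}

The multiplication enters the proof of Theorem~\ref{thm:main} only through
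the unit and the two lemmas of Section~\ref{sec:CW}. For a CW spectrum,
$X_n$ is the $n$-skeleton itself and Lemma~\ref{lem:lift} holds for
dimensional reasons. The proof of Proposition~\ref{prop:key} then applies
to self-maps and monomorphisms which are isomorphisms on the bottom
homotopy group. It therefore also gives the theorem of~\cite{HKM,BM} that
nuclear spectra are minimal atomic. Andr\'e-Quillen homology remains the
means of recognising examples, through condition~(ii) of
Theorem~\ref{thm:invariant}; for those calculations we refer
to~\cite[sections~4 and~5]{BGR}.

\end{document}
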